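\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lik}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Area}{\mathcal{A}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}

\title{Low-Degree Decoders of Sparse Superposition Codes\\
Stall Where Message Passing Stalls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For sparse superposition codes with an i.i.d.\ Gaussian dictionary, the known
fast decoders need a section size exponential in the reciprocal of the gap to
capacity. Joseph and Barron asked whether this can be avoided. It is shown that
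it cannot, under any power allocation, for decoders that are polynomials of
degree up to $n^a$ in the dictionary and arbitrary functions of the received
string. Here $n$ is the block length and $a>0$ is an absolute constant. With
constant power, the threshold rate of these decoders is exactly
$R_0=\frac12\,snr/(1+snr)$. Both results follow from a non-asymptotic theorem
for linear and generalized linear models with Gaussian design: no such estimator
passes a point at which state evolution stalls. The theorem also establishes,
within this class, the conjectured optimality of approximate message passing for
noisy compressed sensing.
\end{abstract}

\section{Introduction}

Sparse superposition codes with least squares decoding approach the capacity
$\C$ of the Gaussian channel with dictionaries of moderate size \cite{JB12}. The
adaptive successive decoder of Joseph and Barron \cite{JB14} reaches every rate
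below $\C$ in polynomial time, but its section size $M$ must be exponential in
the reciprocal of the gap to capacity. Their paper closes by asking whether some
practical decoder for the same codes is free of this requirement.

The question is one case of a wider problem. In regression with a Gaussian
design, approximate message passing (AMP) can stall at an error much larger than
the Bayes error, and it is conjectured that no efficient method does better
\cite{KMSSZ,BKMMZ}. A proof for all polynomial-time algorithms is out of reach of
complexity theory. The usual substitute is the class of low-degree polynomials
\cite{SW22}. We prove the conjecture for this class, up to a degree that is a
power of $n$, and we deduce a negative answer to the question of \cite{JB14} for
the same class.

\subsection{Sparse superposition codes and low-degree decoders}\label{sub:model}

The dictionary $X$ is an $n\times N$ matrix with i.i.d.\ $N(0,1)$ entries. The
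coefficient vector $\beta=(\beta_1,\ldots,\beta_L)$ is independent of $X$ and has
$L$ independent sections. In a sparse superposition code, $\beta_\ell\in\R^M$ has
one non-zero entry, of value $\sqrt{P_\ell}$, in a uniformly random position. The
rate is $R=(L\log M)/n$, with natural logarithms throughout. The Gaussian channel
produces
\[
V=X\beta+\varepsilon,\qquad \varepsilon\sim N(0,I_n).
\]
Thus $P=\sum_\ell P_\ell$ is the signal-to-noise ratio and
$\C=\frac12\log(1+P)$.

Our main theorem allows a \emph{general model}, which is wider in two ways.
First, $\beta_\ell$ may be uniform on any orbit of a finite group of orthogonal
matrices, in any dimension, with $\|\beta_\ell\|^2=P_\ell$. Second, the receiver
observes $Y=(Y_1,\ldots,Y_n)$, obtained by passing $V$ through an arbitrary
memoryless channel with outputs in a Euclidean space. The Gaussian channel is the
case $Y=V$.

\medskip\noindent
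\textbf{Definition:} A \emph{decoder of degree $D$} is a map
$f(X,Y)\in\R^N$ whose coordinates are polynomials of total degree at most $D$ in
the entries of $X$, with coefficients that are arbitrary measurable functions of
$Y$.

\medskip
For a superposition code we measure performance by
\[
\err(f)=\frac1L\sum_{\ell=1}^L \E\|f_\ell-\beta_\ell\|^2/P_\ell .
\]
For a rule that selects one term per section, this is twice the expected fraction
of mistakes. The rule $f=0$ has $\err=1$. The class contains AMP with polynomial
nonlinearities, and lower bounds for it extend by the triangle inequality to any
rule that it approximates in mean square.

\subsection{The update function}

For $s>0$, let each section be observed through its own Gaussian channel,
\begin{equation}\label{eq:S}
S_\ell=ns\,\beta_\ell+\sqrt{ns}\,Z_\ell,\qquad Z_\ell\sim N(0,I).
\end{equation}
Put $m_\ell=\E[\beta_\ell|S_\ell]$, $q_\ell(s)=\E\|m_\ell\|^2$ and
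$q(s)=\sum_\ell q_\ell(s)$.

For $0\le t<1+P$, put $\lambda=1/(1+P-t)$. Write $V_1=U_1+r_1$ with independent
$U_1\sim N(0,t)$ and $r_1\sim N(0,1/\lambda)$, let $Y_1$ be the channel output
for $V_1$, and define
\[
J(t)=\lambda^2\,\E\big[\E[r_1|U_1,Y_1]^2\big].
\]
For the Gaussian channel, $J(t)=1/(1+P-t)$.

The \emph{update function} is $g(t)=q(J(t))$. It is the soft-decision counterpart
of the function $g_L$ in \cite{JB14}. The recursion $t_{k+1}=g(t_k)$ is the state
evolution of Bayes AMP, and $P-t_k$ is the asymptotic squared error of that
algorithm under the conditions of \cite{BM11,JM13,RGV17}. The recursion cannot
pass a point where $g$ is below the diagonal.

\subsection{Performance limits}

The main result is that a low-degree decoder cannot pass such a point either.

\begin{thm}\label{thm:main}
There is an absolute constant $A$ with the following property. In the general
model, let $s>0$ and $0<\epsilon\le1/2$ satisfy
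\begin{equation}\label{eq:stall}
J\big(q(s)+\epsilon\big)\le s,
\end{equation}
and put $p=1+P+n\max_\ell P_\ell$. Then for every decoder $f$ of degree $D\ge1$
and every section $\ell$,
\[
\E\|f_\ell-\beta_\ell\|^2\ \ge\ P_\ell-q_\ell(s)-P_\ell\,\frac{(2Dp/\epsilon)^A}{n}.
\]
\end{thm}

For the Gaussian channel, condition \eqref{eq:stall} reads
\begin{equation}\label{eq:stallG}
s\,\big(1+P-q(s)-\epsilon\big)\ge1 .
\end{equation}
The error term does not involve the dimensions of the sections. From here on,
$a=1/(6A+2)$. The first consequence concerns the question of \cite{JB14}.

\begin{prop}\label{prop:gap}
For each $P>0$ there are $c_0>0$ and $n_0$ such that the following holds on the
Gaussian channel. For every sparse superposition code with $n\ge n_0$, $M\ge2$
and $\log M\le n^a$, every power allocation, and every decoder $f$ of degree at
most $n^a$,
\[
\max\{\,\C-R,\ \err(f)\,\}\ \ge\ \frac{c_0}{\log M}.
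\]
In particular, rate $\C-\Delta$ with error at most $\Delta$ requires
$M\ge e^{c_0/\Delta}$.
\end{prop}

With constant power, the decoder of \cite{JB14} is reliable up to the rate
$R_0=P/(2(1+P))$. This rate is the exact threshold for the whole class.

\begin{prop}\label{prop:flat}
Consider sparse superposition codes on the Gaussian channel with $P$ fixed,
$P_\ell=P/L$, $M\to\infty$, $\log M\le n^a$, and rates tending to $R>0$.

I) If $R>R_0$, every decoder of degree at most $n^a$ has $\err(f)\ge1-o(1)$.

II) If $R<R_0$, some decoder of degree $O(\log M)$ has $\err(f)\to0$.
\end{prop}

The third consequence concerns compressed sensing. Let $\pi$ be a non-degenerate
law on $\R$ with finite moments of all orders. Let $\mmse_\pi(s)$ be the minimum
mean square error for estimating $\vartheta\sim\pi$ from
$\sqrt s\,\vartheta+N(0,1)$.

\begin{prop}\label{prop:iid}
Let the coordinates of $\sqrt n\,\beta$ be i.i.d.\ with law $\pi$, let
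$N/n\to\alpha\in(0,\infty)$, and fix the channel from $V$ to $Y$. Define
$g=q\circ J$ using $P=\alpha\E\vartheta^2$ and $q(s)=P-\alpha\,\mmse_\pi(s)$, and
let
\[
t_*=\inf\{t\in(0,P]:\ g(t)<t\}.
\]
Then all decoders of degree at most $n^a$ satisfy
$\liminf_n\E\|f-\beta\|^2\ge P-t_*$.
\end{prop}

Whenever $g$ crosses the diagonal at its first fixed point, $P-t_*$ is the
limiting error given by the state evolution of Bayes AMP.

\subsection{Intuition behind the proof}

Suppose that a random vector $H$ has the same correlation as $\beta_\ell$ with
every polynomial of degree $D$. Then no such polynomial has squared error below
$P_\ell-\E\|H\|^2$. We call $H$ a certificate. The AMP estimate has the norm we
want, but it matches the correlations only approximately.

An exact certificate comes from the generating function of the moments of $X$.
Weighting by $e^{\langle\theta,X\rangle}$ turns the model into another regression
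model, whose dictionary is $\theta$. Any posterior mean in that model has the
required correlations, by the tower property. We are free to give this posterior
mean side information and then to average the side information out. We supply it
on both the sections and the rows, at the levels $s$ and $t$ of state evolution.

The squared norm of the certificate is then a sum over graphs. The trees
contribute at most $q_\ell(s)$. Each cycle costs a factor $1/n$.

\subsection{Comparison with least squares and with fast decoders}

Least squares decoding achieves capacity with constant power \cite{JB12}. So by
Proposition \ref{prop:flat}, at rates between $R_0$ and $\C$ the message is
recoverable, while a low-degree decoder does asymptotically no better than the
rule $f=0$. With a suitable variable power allocation, adaptive successive
decoding has a gap of order $\log\log M/\log M$ \cite[Sec.~VIII]{JB14}.
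Proposition \ref{prop:gap} matches this up to the factor $\log\log M$.
Soft-decision and AMP decoders are developed in \cite{BC12,RGV17,BK17}, and
\cite{VTB19} surveys the area.

\subsection{Relationships to sparse signal recovery and low-degree bounds}

Permuting the coordinates of a constant-power coefficient vector at random gives
a uniformly random vector with $L$ equal non-zeroes. Revealing the permutation
can only help. Proposition \ref{prop:flat} therefore locates the low-degree
threshold of sparse linear regression at $n=2(1+1/P)L\log(N/L)$. Earlier evidence
of hardness for this problem includes the overlap gap property of Gamarnik and
Zadik \cite{GZ22} and the low-degree bounds for detection of Bandeira et al.\
\cite{BEHSWZ}.

Celentano, Montanari and Wu \cite{CMW20} proved that AMP is optimal among
first-order methods with a bounded number of steps. Schramm and Wein \cite{SW22}
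bounded low-degree estimation by sums of squared cumulants. Sohn and Wein
\cite{SoW25} used dual certificates to find sharp thresholds in planted matrix
and graph models. Montanari and Wein \cite{MW25} proved that AMP is optimal among
polynomials of constant degree for rank-one matrix estimation.

The closest work known to us is a preprint of Li \cite{Li26}, cited here from
memory, which treats growing degree for the planted submatrix model. We owe to it
the idea of averaging conditional cumulants over an auxiliary Gaussian channel
tuned to state evolution. In that model the data are a signal plus independent
Gaussian noise. Regression lacks this form, since given the response the
covariance of the dictionary depends on $\beta$. The side information on the
rows, the decoupling in Lemma \ref{lem:decouple} and the forked diagrams of
Section \ref{sec:analysis} are introduced to deal with this.

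Section \ref{sec:cert} constructs the certificate. Section \ref{sec:analysis}
bounds its norm and proves Theorem \ref{thm:main}. Section \ref{sec:rates} proves
the three propositions. Two auxiliary lemmas are proved in the appendices.

\section{The Certificate}\label{sec:cert}

Fix a section $o$, to be called the \emph{root}, and fix $s,\epsilon$ as in
Theorem \ref{thm:main}. Write $q=q(s)$ and
\[
t=q+\epsilon,\qquad \lambda_0=\frac1{1+P},\qquad
\lambda=\frac1{1+P-t},\qquad \tau=t(1-\lambda_0t).
\]
Since $q\le P$, we have $\lambda\le2$ and $\tau>0$. Since $\|\beta\|^2=P$ always,
$(V,Y)$ is independent of $\beta$ and the $V_i$ are i.i.d.\ $N(0,1+P)$. Let $\F$
be the $\sigma$-field of $(\beta,V,Y)$. Given $\F$, the rows of $X$ are
independent, with laws
\begin{equation}\label{eq:rows}
N\big(\lambda_0V_i\beta,\ \Gamma^{-1}\big),\qquad
\Gamma=I+\beta\beta^T,\qquad \Gamma^{-1}=I-\lambda_0\beta\beta^T .
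\end{equation}
Hence, for a real $n\times N$ matrix $\theta$,
\begin{equation}\label{eq:mgf}
\E[e^{\langle\theta,X\rangle}|\F]=e^{\|\theta\|^2/2}\Lik(\theta),\qquad
\Lik(\theta)=\exp\Big\{\lambda_0V^T\theta\beta-\frac{\lambda_0}2\|\theta\beta\|^2\Big\}.
\end{equation}
Norms of matrices and tensors are Euclidean. We write $CN(0,\Sigma)$ for the
circularly symmetric complex normal law with $\E zz^*=\Sigma$.

\subsection{Duality}

\begin{lem}\label{lem:dual}
Let $c(\theta)$ be a vector-valued polynomial with $\F$-measurable, square
integrable coefficients. Suppose that every Taylor coefficient at $0$ of
$(c(\theta)-\beta_o)\Lik(\theta)$ of order at most $D$ has conditional mean zero
given $Y$. Then every decoder of degree $D$ satisfies
\[
\E\|f_o-\beta_o\|^2\ge P_o-\E\|c(\Theta)\|^2,
\]
where, given $\F$, the rows of $\Theta$ are i.i.d.\ $CN(0,\Gamma)$.
\end{lem}

\begin{proof}
Let $\varphi$ be the density of $X$ given $\F$, and put
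$H=(c(-\nabla)\varphi)(X)/\varphi(X)$. Integration by parts and \eqref{eq:mgf}
give
\[
\E[(H-\beta_o)e^{\langle\theta,X\rangle}|\F]
=e^{\|\theta\|^2/2}(c(\theta)-\beta_o)\Lik(\theta).
\]
So, given $Y$, the vector $H-\beta_o$ is orthogonal to all monomials in $X$ of
degree at most $D$. We may assume that $f_o$ is square integrable. Then
$\E\langle f_o,\beta_o\rangle=\E\langle f_o,H\rangle$, and
\[
\E\|f_o-\beta_o\|^2=P_o+\E\|f_o-H\|^2-\E\|H\|^2\ge P_o-\E\|H\|^2 .
\]
To find $\E\|H\|^2$, write $X=\lambda_0V\beta^T+W\Gamma^{-1/2}$ with $W$ standard
normal, and expand $c(\zeta\Gamma^{1/2})=\sum_\alpha c_\alpha\zeta^\alpha$. Then
$H=\sum_\alpha c_\alpha \mathrm{He}_\alpha(W)$ in terms of monic Hermite
polynomials. Thus $\E[\|H\|^2|\F]=\sum_\alpha\alpha!\,\|c_\alpha\|^2$. This equals
$\E[\|c(\Theta)\|^2|\F]$, because monomials in i.i.d.\ $CN(0,1)$ variables are
orthogonal with squared norms $\alpha!$.
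\end{proof}

\subsection{Side information on sections and rows}

Generate $S$ as in \eqref{eq:S}, and generate
\[
U=\lambda_0t\,V+\xi,\qquad \xi\sim N(0,\tau I_n),
\]
using fresh noise for both. Then $U_i\sim N(0,t)$ and
$r_i=V_i-U_i\sim N(0,1/\lambda)$ are independent, as in the definition of $J(t)$.

Let $\pi_S$ be the posterior of $\beta$ given $S$. It is a product measure,
proportional to the prior times $e^{\langle S,\beta'\rangle}$. Put
$\bar m=\E[m|\beta]$. The group of each section acts transitively, so
$\E[\|m_\ell\|^2|\beta]$ and $\langle\beta_\ell,\bar m_\ell\rangle$ do not depend
on $\beta$. Therefore
\begin{equation}\label{eq:sym}
\E[\|m_\ell\|^2|\beta]=\langle\beta_\ell,\bar m_\ell\rangle=q_\ell(s).
\end{equation}
Let $\kappa_{\ell,k}$ be the $k$th cumulant tensor of
$\delta_\ell=\beta'_\ell-\bar m_\ell$ for $\beta'\sim\pi_S$. As a function of
$S_\ell$ it satisfies
\begin{equation}\label{eq:kappa}
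\nabla\kappa_{\ell,k}=\kappa_{\ell,k+1},\qquad \E[\kappa_{\ell,1}|\F]=0,\qquad
\|\kappa_{\ell,k}\|\le(2k\sqrt{P_\ell})^k .
\end{equation}
The bound holds because $\|\delta_\ell\|\le2\sqrt{P_\ell}$ and the coefficients
in the moment formula for a $k$th cumulant have absolute sum at most $k^k$.

For the rows, let $e^{\psi(x,y)}$ be the density of the channel output for input
law $N(x,1/\lambda)$, relative to the output law at $x=0$. Write
$\psi_i(x)=\psi(x,Y_i)$. Then
\[
e^{\psi_i(U_i+x)-\psi_i(U_i)}=\E\big[e^{\lambda r_ix-\lambda x^2/2}\,\big|\,U_i,Y_i\big].
\]
So $\psi_i$ is smooth, and $\psi_i^{(k)}(U_i)$ is the $k$th cumulant, given
$(U_i,Y_i)$, of $T_i=\lambda r_i+\sqrt{-\lambda}\,Z_i'$, where $Z_i'$ is an
independent standard normal. Unconditionally $T_i\sim CN(0,2\lambda)$. The moment
formula and Jensen's inequality give, for $k=k_1+\cdots+k_j$,
\begin{equation}\label{eq:psi}
\E\,\psi_i'(U_i)^2=J(t),\qquad
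\big\|\psi_i^{(k_1)}(U_i)\cdots\psi_i^{(k_j)}(U_i)\big\|_2
\le k^k\big(\E|T_i|^{2k}\big)^{1/2}\le(2k)^{2k}.
\end{equation}

\subsection{The construction}

For $u\in\R^n$, let $b(\theta,u)$ be the mean of $\beta'_o$ under the law
proportional to
\begin{equation}\label{eq:gibbs}
\pi_S(\beta')\,\exp\sum_{i=1}^n\psi_i\big(U_i+u_i+(\theta\delta)_i\big),
\qquad \delta=\beta'-\bar m .
\end{equation}
Take the Taylor expansion of $b$ at $(0,0)$. Keep the terms of total degree at
most $D$ in $\theta$ and of degree at most $D$ in each $u_i$, and replace each
coefficient by its conditional mean given $\F$. Call the resulting polynomial
$F(\theta,u)$. Define
\[
c(\theta)=F(\theta,\theta w),\qquad w=\bar m-\lambda_0t\,\beta .
\]

\begin{lem}\label{lem:valid}
The polynomial $c$ satisfies the hypotheses of Lemma \ref{lem:dual}.
\end{lem}

\begin{proof}
Let $\PP_\theta$ be the law of $(\beta,S,V,Y,\xi)$ reweighted by $\Lik(\theta)$.
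Under $\PP_\theta$ the vector $\beta$ keeps its prior, and
$V-\theta\beta\sim N(0,(1+P)I)$ is independent of $(\beta,S,\xi)$. Put
\[
U^\theta=U-\lambda_0t\,\theta\beta=\lambda_0t\,(V-\theta\beta)+\xi .
\]
Then $V=\theta\beta+U^\theta+r^\theta$, where $(\beta,S)$, $U^\theta$ and
$r^\theta\sim N(0,I/\lambda)$ are independent under $\PP_\theta$. The posterior
of $\beta$ given $(S,U^\theta,Y)$ is therefore proportional to
$\pi_S(\beta')\exp\sum_i\psi_i(U_i^\theta+(\theta\beta')_i)$. Since
$U^\theta+\theta\beta'=U+\theta w+\theta\delta$, this is \eqref{eq:gibbs} with
$u=\theta w$. The tower property under $\PP_\theta$ now gives
\begin{equation}\label{eq:tower}
\E\big[(b(\theta,\theta w)-\beta_o)\Lik(\theta)\,\big|\,Y\big]=0
\quad\text{for every real }\theta .
\end{equation}

We may expand \eqref{eq:tower} in $\theta$. Indeed, each $\theta$-derivative of
$b(\theta,\theta w)$ is bounded by a polynomial in the posterior moments of
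$\|r^\theta\|$, and these have moments of all orders under $\PP_\theta$,
uniformly in $\theta$. Each derivative of $\Lik$ is $\Lik$ times a polynomial in
$V$ and $\theta$. So every derivative of the integrand in \eqref{eq:tower} is
bounded in $L^1$, locally uniformly in $\theta$. Its Taylor remainder is then
$O(\|\theta\|^{D+1})$ in $L^1$, and its coefficients of order at most $D$ have
conditional mean zero given $Y$.

Finally, $\Lik$, $w$ and $\beta_o$ are $\F$-measurable. Conditioning these
coefficients on $\F$ therefore replaces $b(\theta,\theta w)$ by $c(\theta)$. The
coefficients of $c$ are square integrable by \eqref{eq:kappa} and
\eqref{eq:psi}.
\end{proof}

\section{Analysis}\label{sec:analysis}

It remains to bound $\E\|c(\Theta)\|^2$. Throughout this section $\beta$ is held
fixed, and the bounds do not depend on its value.

\subsection{Decoupling}

Define
\[
v=w^T\Gamma w+\epsilon/2,\qquad \gamma=\sqrt{2/\epsilon}\;\Gamma w .
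\]

\begin{lem}\label{lem:decouple}
We have $\|\gamma_\ell\|^2\le5P_\ell/\epsilon$ for every $\ell$, and
\begin{equation}\label{eq:budget}
v+q-\|\bar m\|^2\le\tau .
\end{equation}
Moreover $\E\|c(\Theta)\|^2\le\E\|F(\Theta',u)\|^2$, where the rows of $\Theta'$
are i.i.d.\ $CN(0,I+\beta\beta^T+\gamma\gamma^T)$, the $u_i$ are i.i.d.\
$CN(0,v)$, and $\Theta'$, $u$ and $(V,Y)$ are independent.
\end{lem}

\begin{proof}
By \eqref{eq:sym}, $\beta^Tw=q-\lambda_0tP=\lambda_0t-\epsilon$. Hence
$\Gamma w=\bar m-\epsilon\beta$, which gives the bound on $\gamma_\ell$. Using
$q=t-\epsilon$ and $\lambda_0(1+P)=1$,
\[
w^T\Gamma w+q-\|\bar m\|^2
=q-\epsilon q-\lambda_0tq+\epsilon\lambda_0tP=\tau-\epsilon+\epsilon^2 .
\]
As $\epsilon\le1/2$, this proves \eqref{eq:budget}.

For $x\in\R^N$ and $y\in\R$,
\[
(x+yw)^T\Gamma(x+yw)\le x^T\Gamma x+(x^T\gamma)^2+vy^2 .
\]
So the covariance of $(\Theta',u)$ dominates that of $(\Theta,\Theta w)$. We may
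thus obtain the former from the latter by adding an independent circular normal
vector. Averaging a polynomial over such a shift leaves it unchanged, and
Jensen's inequality gives the last claim.
\end{proof}

\subsection{Expansion in diagrams}

A \emph{link} is either a \emph{plain link} $(i,\ell)$ or a \emph{fork}
$(i,\ell,\ell',\omega)$. Here $i$ is a row, $\ell$ and $\ell'$ are sections,
possibly equal, and $\omega\in\{\beta,\gamma\}$. The \emph{vertices} of a
sequence of links are the root and the rows and sections that occur in it.

The sequence defines two bipartite multigraphs, called \emph{sheets}. A plain
link joins $i$ to $\ell$ on both sheets. A fork joins $i$ to $\ell$ on the first
sheet and to $\ell'$ on the second. On each sheet the root has one additional
half-edge, the \emph{stem}.

A \emph{grouping} of a sheet partitions the half-edges at each vertex into
blocks. It is \emph{connected} if the graph whose nodes are the blocks and whose
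edges are the links is connected. A \emph{diagram} is a sequence of links
together with a connected grouping of each sheet.

Each vertex of a diagram carries a function $G$ from the first sheet and a
function $G'$ from the second.
\begin{itemize}
\item At a row $i$, the function is the product of $\psi_i^{(|B|)}(U_i)$ over the
blocks $B$.
\item At a section $\ell$, it is the tensor product of $\kappa_{\ell,|B|}$ over
the blocks. It has one index for each half-edge, and each index that belongs to a
fork is contracted with $\omega_\ell$. An empty product is $1$.
\end{itemize}
The uncontracted indices of $G$ and $G'$ are the same, so we may define
\[
[G,G']_j=\E\big\langle\E[\nabla^jG|\F],\ \E[\nabla^jG'|\F]\big\rangle ,
\]
with derivatives taken in $U_i$ or $S_\ell$. The \emph{weight} of a section is
$[G,G']_0$. The weight of a row is $\sum_{j\le D}(v^j/j!)[G,G']_j$. The weight of
a diagram is the product of the weights of its vertices.

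\begin{lem}\label{lem:expand}
With $\Theta'$ and $u$ as in Lemma \ref{lem:decouple},
\[
\E\|F(\Theta',u)\|^2=\|\bar m_o\|^2+\sum_{k=1}^D\frac1{k!}
\sum_{\text{diagrams with $k$ links}}\text{weight}.
\]
\end{lem}

\begin{proof}
Fix $S,U,Y$ and a real $u$. Take independent complex variables $T_i$ with
cumulants $\psi_i^{(k)}(U_i+u_i)$, as in Section \ref{sec:cert}, independent of
$\beta'\sim\pi_S$. Put $\Xi=\sum_{i,\ell}T_i\langle\theta_{i\ell},\delta_\ell\rangle$,
where $\theta_{i\ell}$ is the part of row $i$ in section $\ell$. Then
$b-\bar m_o=\E[\delta_oe^\Xi]/\E[e^\Xi]$. Its part of degree $k$ in $\theta$ is
$1/k!$ times the joint cumulant of $\delta_o$ and $k$ copies of $\Xi$.

The formula of Leonov and Shiryaev \cite{LS59} expresses a joint cumulant of
products as a sum over the partitions of all the factors that connect the
products. Each partition contributes the product of the joint cumulants of its
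blocks. By independence, only blocks within one row or one section contribute.
This is the sum over the connected groupings of one sheet. The conditional mean
given $\F$ and the truncation in $u$ both factor over the vertices.

The part of $F$ of degree $k\ge1$ thus has the form
$\mathcal K[\theta^{\otimes k}]/k!$ with $\mathcal K$ symmetric, and the part of
degree zero is $\bar m_o$. Parts of different degrees are orthogonal. By Wick's
formula \cite{Janson}, the part of degree $k$ has mean square
$\E\langle\mathcal K,\Sigma^{\otimes k}\mathcal K\rangle/k!$, where
$\Sigma=I_n\otimes(I+\beta\beta^T+\gamma\gamma^T)$. Expand each factor $\Sigma$
by rows and sections. The identity gives the plain links, and the two rank-one
terms give the forks. The row weights result from
$\E u_i^j\bar u_i^{\,j'}=j!\,v^j1_{\{j=j'\}}$ and the independence of the rows.
\end{proof}

\subsection{Summing the trees}

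Given $\F$, the variables $S_\ell$ and $U_i$ are normal, with covariance $nsI$
and variance $\tau$ respectively. Parseval's identity for Hermite expansions
states that $\sum_j(y^j/j!)[G,G]_j=\|G\|_2^2$, where $y=ns$ at a section and
$y=\tau$ at a row. Hence, for these or smaller $y\ge0$,
\begin{equation}\label{eq:parseval}
\sum_{j\ge0}\frac{y^j}{j!}\,\big|[G,G']_j\big|\le\|G\|_2\,\|G'\|_2 .
\end{equation}
Define two power series with non-negative coefficients,
\[
\phi(y)=\sum_\ell\sum_{j\ge0}\frac{(ny)^j}{j!}[\kappa_{\ell,1},\kappa_{\ell,1}]_j,
\qquad
\chi(z)=\sum_{j\ge0}\frac{z^j}{j!}[\psi_1',\psi_1']_j .
\]
Then $\phi(s)=q-\|\bar m\|^2$ and $\chi(\tau)=J(t)$. By \eqref{eq:stall} and
\eqref{eq:budget}, the map $z\mapsto v+\phi(\chi(z))$ sends $[0,\tau]$ into
itself. This is the only use of hypothesis \eqref{eq:stall}.

Let $z_*>0$ be the least fixed point of this map, and put $y_*=\chi(z_*)\le s$.
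The map lies above the diagonal on $[0,z_*)$, so its slope at $z_*$ is at most
one. Together with \eqref{eq:parseval}, \eqref{eq:psi} and
$\|\kappa_{\ell,2}\|\le P_\ell$, this gives
\begin{equation}\label{eq:slope}
\phi'(y_*)\chi'(z_*)\le1,\qquad
\phi'(y_*)\le n\sum_\ell P_\ell^2\le p^2,\qquad
\chi'(z_*)\le\|\psi_1''(U_1)\|_2^2=O(1).
\end{equation}

A plain link has two ends and a fork has three. The \emph{degree} of a vertex is
the number of ends at it, not counting the stem. Repeatedly delete any non-root
vertex of degree one whose link is plain, together with that link. What remains,
with the induced groupings, is the \emph{core}. The deleted links form trees that
hang from the core.

\begin{lem}\label{lem:trees}
We have
\[
\E\|F(\Theta',u)\|^2\le q_o(s)+\sum_{k=1}^D\frac1{k!}
\sum_{\text{cores with $k$ links}}\ \prod_{\text{vertices}}\text{dressed weight}.
\]
Here the \emph{dressed weight} of a vertex is the left side of
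\eqref{eq:parseval}, with $y=ny_*$ at a section and $y=z_*$ at a row.
\end{lem}

\begin{proof}
Fix a sequence of links. A grouping of a sheet is connected if and only if three
conditions hold:
\begin{itemize}
\item the induced grouping of the core is connected;
\item each deleted vertex has a single block;
\item each deleted half-edge at a core vertex lies in a block that contains a
core half-edge or the stem.
\end{itemize}
At a core vertex with $j$ deleted half-edges, sum over the ways of assigning them
to blocks. By \eqref{eq:kappa} and the product rule, this replaces the core
functions $G,G'$ by $\nabla^jG,\nabla^jG'$. We take absolute values after this
summation. Deleted vertices have non-negative weights. All terms are now
non-negative, so we may drop the limit on the number of deleted links, and also
the requirement that deleted vertices have labels distinct from all other
vertices.

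The factors $1/k!$ make the sum an exponential generating function in the links.
So the trees hanging from a vertex may be summed independently, with a factor
$1/j!$ when there are $j$ of them.

We claim that the trees headed by a given row have total weight at most $y_*$,
and that the trees headed by sections have total weight at most
$\phi(y_*)=z_*-v$. Use induction on the height. Each child of a section is one of
$n$ rows, which gives the bound $\phi(y_*)$. For a row, the binomial theorem
gives
\begin{equation}\label{eq:binom}
\sum_{j,j'\ge0}\frac{(z_*-v)^j}{j!}\frac{v^{j'}}{j'!}\big|[G,G']_{j+j'}\big|
=\sum_{j\ge0}\frac{z_*^j}{j!}\big|[G,G']_j\big| .
\end{equation}
For $G=G'=\psi_i'$ this equals $\chi(z_*)=y_*$, and the claim follows.

The same two computations at the core vertices give the dressed weights. The
diagrams whose core is the root alone contribute at most
$\|\kappa_{o,1}\|_2^2=q_o(s)-\|\bar m_o\|^2$, by \eqref{eq:parseval}. Adding the
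term $\|\bar m_o\|^2$ of Lemma \ref{lem:expand} completes the proof.
\end{proof}

\subsection{Counting the cores}

Consider a core with $k\ge1$ links, of which $k_f$ are forks, and with $\nu$
vertices. Its \emph{excess} is
\[
e=k+k_f-\nu+1 .
\]
Degrees now refer to the core. A vertex is \emph{ordinary} if it is not the root,
has degree two, meets only plain links, and has a single block on each sheet.
Other vertices are \emph{special}. Let $\sigma$ be the sum of the degrees of the
special vertices.

\begin{lem}\label{lem:count}
If all dressed weights of the core are non-zero, then $e\ge1$ and
$\sigma\le36e$.
\end{lem}

\begin{proof}
Let $b_x$ and $b'_x$ be the numbers of blocks at a vertex $x$ on the two sheets.
Let $d_x$ be the number of fork ends at $x$ if $x$ is a section, and let $d_x=0$
if $x$ is a row. Put $h_x=b_x+b'_x-2+d_x$. A connected grouping has at most $k+1$
blocks, and $\sum_xd_x=2k_f$. Therefore
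\[
\sum_xh_x\le2(k+1)-2\nu+2k_f=2e .
\]

If $b_x,b'_x\ge1$, then $h_x\ge d_x$. Otherwise $x$ is a non-root section whose
ends all belong to forks and lie on one sheet. One of its two functions is then
the constant $1$, so only $j=0$ contributes to its dressed weight. If $d_x=1$,
that weight vanishes, since $\E[\kappa_{\ell,1}|\F]=0$. Hence $d_x\ge2$ and
$h_x\ge d_x-1\ge d_x/2$.

So $h_x\ge d_x/2$ at every vertex. It follows that $0\le k_f\le2e$, and that at
most $2e$ vertices have $h_x\ge1$. If $e=0$, the core is a tree of plain links
with no leaf other than the root, which is impossible for $k\ge1$. Thus $e\ge1$.

The degrees sum to $2k+k_f$, so $\sum_x(\deg x-2)=2e-2-k_f$. A vertex of degree
one is the root or meets a fork, so there are at most $1+3k_f$ of them. Hence
\[
\sum_{x:\,\deg x\ge3}\deg x\le3\sum_{x:\,\deg x\ge3}(\deg x-2)\le3(2e+2k_f)\le18e .
\]
A special vertex of degree at most two is the root, or meets a fork, or has
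$h_x\ge1$. There are at most $1+6e+2e\le9e$ such vertices, and they add at most
$18e$ to $\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $K=2Dp/\epsilon\ge4$. All implied constants in this proof are absolute. The
\emph{shape} of a core is what remains after forgetting the order of the links
and the labels of the non-root vertices. The factor $1/k!$ in Lemma
\ref{lem:trees} offsets the orderings. So it suffices to sum over shapes, letting
each non-root vertex range freely over its labels.

The sums of the dressed weights over labels are as follows, where $d$ is the
degree.
\begin{itemize}
\item An ordinary row gives $n\chi'(z_*)$, and an ordinary section gives
$n^{-1}\phi'(y_*)$.
\item A special row gives at most $nK^{O(d)}$, by \eqref{eq:parseval} and
\eqref{eq:psi}.
\item At a special section $\ell$, use \eqref{eq:parseval} and \eqref{eq:kappa}.
A plain end contributes a factor $\sqrt{P_\ell}$ on each sheet. A fork end
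contributes $\sqrt{P_\ell}\,\|\omega_\ell\|\le P_\ell\sqrt{5/\epsilon}$. So a
non-root section gives at most $K^{O(d)}\sum_\ell P_\ell^d\le n^{1-d}K^{O(d)}$.
\item The root has the stem as well and is not summed. It gives at most
$P_o\,n^{-d}K^{O(d)}$.
\end{itemize}
The degrees of the sections sum to $k+k_f$. So the total power of $n$ is
$\nu-1-(k+k_f)=-e$.

The core is connected and the root is special. The ordinary vertices therefore
lie on at most $\sigma/2$ chains of plain links with special endpoints. Rows and
sections alternate along a chain. By \eqref{eq:slope}, the factors $\chi'(z_*)$
and $\phi'(y_*)$ on a chain of any length have product at most $K^{O(1)}$. Thus a
shape contributes at most $P_o\,n^{-e}K^{O(\sigma)}$.

A shape is determined by the following data on the $\sigma$ ends at special
vertices:
\begin{itemize}
\item their partition into vertices, with the type of each vertex and the choice
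of root;
\item their partition into forks and pairs of chain ends, with the roles of the
ends and the vector $\omega$ for each fork;
\item the two groupings, and the chain lengths, each of which is at most $D$.
\end{itemize}
Since $\sigma\le3D$, there are at most $K^{O(\sigma)}$ shapes with a given
$\sigma$. Lemmas \ref{lem:decouple}, \ref{lem:trees} and \ref{lem:count} now give
an absolute constant $A_0$ such that
\[
\E\|c(\Theta)\|^2\le q_o(s)+P_o\sum_{e\ge1}\big(K^{A_0}/n\big)^e .
\]
Take $A=A_0+1$. If $K^A\ge n$, the theorem is trivial. Otherwise the series is at
most $K^A/n$, and Lemmas \ref{lem:dual} and \ref{lem:valid} complete the proof.
\end{proof}

\section{Limits on Achievable Rates}\label{sec:rates}

\subsection{A single section}

For a sparse superposition code, $q_\ell(s)=P_\ell\,x(nsP_\ell)$. Here $x(y)$ is
the expected posterior probability of the sent term when one of $M$ orthogonal
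signals of energy $y$ is observed in standard normal noise. It is continuous and
non-decreasing, with $x(0)=1/M$. Write $\mu=\log M$ and $h=\mu^{-1/2}$.

\begin{lem}\label{lem:section}
For fixed $\rho<1$, $x(2\rho\mu)\to0$ as $M\to\infty$. Also, there is an
absolute constant $K_1\ge1$ such that, for all large $M$ and all $y>0$,
\begin{equation}\label{eq:three}
x(y)\le K_1\,x(ye^{-2h})+\tfrac1{16}\,x(ye^h)+K_1h^2 .
\end{equation}
\end{lem}

The proof is in Appendix \ref{app:section}. Inequality \eqref{eq:three} is linear
in $x$, so it passes to every power allocation. It will show that no allocation
can produce a corner sharper than the scale $h$.

\subsection{Variable power allocations and proof of Proposition \ref{prop:gap}}

Constants here depend only on $P$. Terms $o(1/\mu)$ refer to $n\to\infty$,
uniformly in $M$ and in the allocation. Put $\epsilon=n^{-2a}=o(1/\mu)$.

\emph{Removing heavy sections.} Call a section heavy if $nP_\ell>n^{3a}$, and
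light otherwise. There are at most $Pn^{1-3a}$ heavy sections, and they carry
rate $o(1/\mu)$. Condition on their coefficients and columns, and subtract their
contribution from $Y$. Then $f$ becomes a decoder of degree at most $n^a$ for the
light sections. Define
\[
\Ecal(s)=\sum_{\ell\text{ light}}P_\ell\big(1-x(nsP_\ell)\big),
\]
and let $s_*$ be the least solution of $s(1-\epsilon+\Ecal(s))=1$. By
\eqref{eq:stallG}, Theorem \ref{thm:main} applies at $s_*$, with relative error
term $O(n^{6aA-1})=o(1/\mu)$. Thus
\begin{equation}\label{eq:ebar}
\bar e:=\frac1L\sum_{\ell\text{ light}}\big(1-x(ns_*P_\ell)\big)\le\err(f)+o(1/\mu).
\end{equation}

\emph{The area.} On $(0,s_*]$ we have
$\Ecal(s)\le\Ecal_0(s):=\min\{P,\ 1/s-1+\epsilon\}$. The function $\Ecal_0$ has a
corner at $s_0=1/(1+P-\epsilon)\le s_*$, and it vanishes at
$\bar s=1/(1-\epsilon)\ge s_*$. Also
\[
\frac12\int_0^{\bar s}\Ecal_0=\frac12\log\Big(1+\frac P{1-\epsilon}\Big)\le\C+\epsilon .
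\]
Let $I_\ell$ be the mutual information between $\beta_\ell$ and $S_\ell$ at
$s=s_*$. In a Gaussian channel, the derivative of mutual information with respect
to the signal-to-noise ratio is half the minimum mean square error \cite{GSV05}.
Therefore
\begin{equation}\label{eq:area}
\frac1n\sum_{\ell\text{ light}}I_\ell=\frac12\int_0^{s_*}\Ecal
\le\C+\epsilon-\frac\Area2,\qquad
\Area=\int_0^{s_*}(\Ecal_0-\Ecal)+\int_{s_*}^{\bar s}\Ecal_0 .
\end{equation}

\emph{The loss at the corner.} We show that $\Area\ge c_1/\mu$ for a constant
$c_1>0$. Put $Q=P-\Ecal$ and $Q_0=P-\Ecal_0=(1/s_0-1/s)_+$. Since $Q\ge P/M$, we
have $\Area\ge Ps_0/M$. This suffices for bounded $M$, so assume that $M$ is
large. Put $s_j=s_0e^{jh}$.

If $s_*<s_3$, the second integral in $\Area$ exceeds a positive constant. So
assume $s_*\ge s_3$. Then $Q(s_1)\ge Q_0(s_1)\ge h/(2s_0)$.

If $Q(s_2)\ge4h/s_0$, then $Q-Q_0\ge h/s_0$ on $[s_2,s_3]$, because
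$Q_0(s_3)\le3h/s_0$. This interval has length at least $s_0h$, so $\Area\ge h^2$.

Otherwise, sum \eqref{eq:three} at $y=ns_1P_\ell$ with weights $P_\ell$, using
the constant $1$ in place of $x$ for heavy sections. This gives
\[
\frac h{2s_0}\le Q(s_1)\le K_1Q(s_{-1})+\frac h{4s_0}+K_1Ph^2 .
\]
Hence $Q(s_{-1})\ge h/(8K_1s_0)$ for large $M$. Since $Q_0=0$ on $[s_{-1},s_0]$,
an interval of length at least $s_0h/2$, we get $\Area\ge h^2/(16K_1)$.

\emph{Conclusion.} The most probable term in a section is wrong with probability
at most $1-x$. The binary entropy of $e'$ is at most $e'\log(1/\zeta)+\zeta$ for
every $\zeta\in(0,1)$. So Fano's inequality gives
\[
I_\ell\ge\mu-\zeta-\big(\mu+\log(1/\zeta)\big)\big(1-x(ns_*P_\ell)\big).
\]
Put $K_\zeta=1+\log_2(1/\zeta)$. Summing over light sections and using
\eqref{eq:area},
\[
R\,\big(1-\zeta/\mu-K_\zeta\,\bar e\big)\le\C-\frac{c_1}{2\mu}+o(1/\mu).
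\]
Suppose that $\C-R$ and $\err(f)$ are both below $c_0/\mu$, with $\zeta$ and
$c_0$ small. By \eqref{eq:ebar}, the left side is at least
$\C-(c_0+\C\zeta+\C K_\zeta c_0)/\mu-o(1/\mu)$. Choosing first $\zeta$ and then
$c_0$ small enough gives a contradiction for large $n$. \qed

\subsection{Constant power and proof of Proposition \ref{prop:flat}}

For part I, fix $s$ with $1<s(1+P)<R/R_0$. Then $nsP/L$ is at most $2\rho\mu$ for
some fixed $\rho<1$ and all large $n$. So $x(nsP/L)\to0$ by Lemma
\ref{lem:section}, and \eqref{eq:stallG} holds for a fixed $\epsilon>0$. Since
$p=O(n^a)$, Theorem \ref{thm:main} gives $\err(f)\ge1-o(1)$.

For part II we approximate the first step of the decoder of \cite{JB14}. For a
column $X_j$, the statistic $\mathcal Z_j=X_j^TY/\|Y\|$ is linear in $X$. By
\eqref{eq:rows}, given $\beta$ and $Y$ it is standard normal if term $j$ is not
sent. If the term is sent, it is normal with variance in $[\lambda_0,1]$ and mean
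$\lambda_0\|Y\|\sqrt{P/L}$. This mean is $(1+o(1))\sqrt{2\mu R_0/R}$ on an event
that is determined by $Y$ and has probability tending to one. Set $f=0$ off this
event.

Fix $\rho<1<b$ with $\rho\sqrt{R_0/R}>b$, and let
\[
\eta(z)=\PP\big(\rho z+\sqrt{1-\rho^2}\,Z\ge b\sqrt{2\mu}\big),\qquad Z\sim N(0,1).
\]
Then $\E\eta(\mathcal Z_j)^2\le M^{-b^2}$ for unsent terms, and
$\eta(\mathcal Z_j)\to1$ in mean square for sent terms.

The $k$th Hermite component of $\eta$ has $L^2$ norm at most $\rho^k$. By
hypercontractivity \cite{Janson}, its $L^r$ norm is at most
$(\rho\sqrt{r-1})^k$. Fix $r>2$ with $\rho\sqrt{r-1}<1$. The density of a sent
statistic relative to $N(0,1)$ has $L^{r/(r-2)}$ norm $M^{O(1)}$. By H\"older's
inequality, the Hermite truncation $\eta_D$ at some degree $D=O(\log M)$ is
within $M^{-2}$ of $\eta$ in mean square, for both kinds of term. Using
$\sqrt{P/L}\,\eta_D(\mathcal Z_j)$ as coordinate $j$ of $f$ gives
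$\err(f)\to0$. \qed

\subsection{Independent coefficients and proof of Proposition \ref{prop:iid}}

We reduce to the general model by revealing the unordered values in long blocks.

\begin{lem}\label{lem:types}
Let $\vartheta\in\R^B$ have i.i.d.\ coordinates with law $\pi$, and let
$\mathcal T$ be the multiset of its values. For $s>0$, the minimum mean square
error per coordinate for estimating $\vartheta$ from
$(\sqrt s\,\vartheta+N(0,I),\,\mathcal T)$ tends to $\mmse_\pi(s)$ as
$B\to\infty$.
\end{lem}

The proof is in Appendix \ref{app:types}. Fix $t\in(0,P]$ with $g(t)<t$. The
function $q$ is continuous and increases to $P$, so there is $s>J(t)$ with
$t-1/4<q(s)<t$.

Split the coordinates into blocks of a fixed size $B$, with one shorter block if
needed, and condition on the multiset of values in each. The blocks are then
independent and uniform on orbits of permutation groups, so the general model
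applies. Denote its parameters by $P^{(n)},q^{(n)},J^{(n)},p^{(n)}$.

By the law of large numbers, $P^{(n)}\to P$ in probability. By Lemma
\ref{lem:types}, for large $B$ the quantity $\epsilon_n=t-q^{(n)}(s)$ converges
in probability to a limit in $(0,1/2)$. Since $\pi$ has all moments,
$p^{(n)}\le n^a$ with probability tending to one.

At fixed $t$, the law of $(U_1,V_1,Y_1)$ is continuous in $P$ in total variation,
and $r_1$ has locally bounded fourth moment. Truncating $r_1$ shows that $J(t)$
is continuous in $P$. Hence $J^{(n)}(t)\le s$ with probability tending to one.

On these events, Theorem \ref{thm:main} with $\epsilon=\epsilon_n$ bounds the
conditional mean square error below by
$P^{(n)}-q^{(n)}(s)-o(1)\ge P-t-o(1)$. Averaging over the multisets and taking
the infimum over $t$ completes the proof. \qed

\section{Discussion}

For an i.i.d.\ Gaussian dictionary, the update function that describes one
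iterative decoder also limits every decoder of degree $n^a$. In this sense the
threshold $R_0$ and the exponential section size in \cite{JB14} belong to the
code ensemble itself.

The bounds concern the mean square error of polynomials. They are not lower
bounds for all polynomial-time algorithms. They also do not apply to a
thresholded polynomial unless its output can be approximated in mean square at
low degree. The proof uses identically distributed dictionary entries,
independent sections, and Gaussian noise ahead of the output channel. So it does
not cover spatially coupled dictionaries \cite{RHV21}, outer codes decoded
jointly with the inner code, or noiseless measurements.

Two quantitative questions remain. We have not optimized $a$, and we do not know
whether the bounds hold up to degree $n^{1-o(1)}$. There is also a factor
$\log\log M$ between Proposition \ref{prop:gap} and the gap reported for adaptive
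successive decoding.

\appendices

\section{Proof of Lemma \ref{lem:section}}\label{app:section}

Let $\Lambda_j$ be the log likelihood ratio of signal $j$ against pure noise, and
suppose that signal $1$ is sent. The $\Lambda_j$ are independent,
$\Lambda_1\sim N(y/2,y)$, and $\E e^{\Lambda_j}=1$ for $j>1$. With
$T=\sum_je^{\Lambda_j}$, we have $x(y)=\E[e^{\Lambda_1}/T]$.

Jensen's inequality gives $x(y)\ge\E[e^{\Lambda_1}/(e^{\Lambda_1}+M)]$. In the
other direction, $T/M$ is the likelihood ratio of the output law against pure
noise, so $\PP(T\le M/\mu)\le1/\mu$. Compare $\Lambda_1$ with $\mu+\log\mu$ for
the lower bound and with $\mu-2\log\mu$ for the upper bound. With
$z(y)=(y/2-\mu)/\sqrt y$ and $\Phi$ the normal distribution function, this gives
\begin{equation}\label{eq:sandwich}
\Phi\Big(z(y)-\frac{\log\mu}{\sqrt y}\Big)-\frac1\mu\ \le\ x(y)\ \le\
\Phi\Big(z(y)+\frac{2\log\mu}{\sqrt y}\Big)+\frac2\mu .
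\end{equation}
The first claim of the lemma follows.

Now let $M$ be large. If $y\le\mu$, then $x(y)\le3/\mu$. If $y\ge4\mu$, then
$x(ye^{-2h})\ge1/2$. In both cases \eqref{eq:three} holds with $K_1=3$.

Suppose that $\mu\le y\le4\mu$. On $[\mu/2,8\mu]$, the derivative of $z$ with
respect to $\log y$ lies between $0.7\sqrt\mu$ and $0.9\sqrt\mu$. Let $\bar z$ be
the argument of $\Phi$ on the right of \eqref{eq:sandwich}. Then
\[
x(y)\le\Phi(\bar z)+2/\mu,\qquad
x(ye^h)\ge\Phi(\bar z+1/2)-1/\mu,\qquad
x(ye^{-2h})\ge\Phi(\bar z-2)-1/\mu .
\]
The ratio $\Phi(\bar z)/\Phi(\bar z+1/2)$ tends to zero as $\bar z\to-\infty$. So
there is an absolute $K_2$ with
$\Phi(\bar z)\le K_2\Phi(\bar z-2)+\Phi(\bar z+1/2)/16$ for all real $\bar z$.
This proves \eqref{eq:three} with $K_1=K_2+3$. \qed

\section{Proof of Lemma \ref{lem:types}}\label{app:types}

Write $S=\sqrt s\,\vartheta+N(0,I)$, $I(s)=I(\vartheta_1;S_1)$ and
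$I_B(s)=I(\vartheta;S|\mathcal T)/B$. Since $\mathcal T$ is a function of
$\vartheta$, we have $I_B\le I$.

Let $\vartheta'$ be obtained by applying a fixed finite quantizer to each
coordinate. Given $\mathcal T$, it is uniform on its type class, and there are
$B^{O(1)}$ types. With $\mathsf H$ denoting entropy,
\[
B\,I_B(s)\ge \mathsf H(\vartheta'|\mathcal T)-\mathsf H(\vartheta'|S)
\ge B\,I(\vartheta_1';S_1)-O(\log B).
\]
Taking the supremum over quantizers shows that $I_B(s)\to I(s)$ for every $s$. By
\cite{GSV05}, these functions are concave and differentiable, and their
derivatives are half the corresponding mean square errors. Pointwise convergence
of concave functions to a differentiable limit implies convergence of the
derivatives. \qed

\begin{thebibliography}{99}

\bibitem{JB12} A. Joseph and A. R. Barron, ``Least squares superposition codes of
moderate dictionary size are reliable at rates up to capacity,'' \emph{IEEE
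Trans. Inf. Theory}, vol. 58, 2012.

\bibitem{JB14} A. Joseph and A. R. Barron, ``Fast sparse superposition codes have
exponentially small error probability for $R<\C$,'' arXiv:1207.2406, 2012.

\bibitem{KMSSZ} F. Krzakala, M. M\'ezard, F. Sausset, Y. Sun, and L. Zdeborov\'a,
``Statistical-physics-based reconstruction in compressed sensing,'' \emph{Phys.
Rev. X}, vol. 2, 2012.

\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, and
L. Zdeborov\'a, ``Optimal errors and phase transitions in high-dimensional
generalized linear models,'' \emph{Proc. Natl. Acad. Sci.}, vol. 116, 2019.

\bibitem{SW22} T. Schramm and A. S. Wein, ``Computational barriers to estimation
from low-degree polynomials,'' \emph{Ann. Statist.}, vol. 50, 2022.

\bibitem{BM11} M. Bayati and A. Montanari, ``The dynamics of message passing on
dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf.
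Theory}, vol. 57, 2011.

\bibitem{JM13} A. Javanmard and A. Montanari, ``State evolution for general
approximate message passing algorithms, with applications to spatial coupling,''
\emph{Inf. Inference}, vol. 2, 2013.

\bibitem{RGV17} C. Rush, A. Greig, and R. Venkataramanan, ``Capacity-achieving
sparse superposition codes via approximate message passing decoding,''
\emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

\bibitem{BC12} A. R. Barron and S. Cho, ``High-rate sparse superposition codes
with iteratively optimal estimates,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{BK17} J. Barbier and F. Krzakala, ``Approximate message-passing decoder
and capacity achieving sparse superposition codes,'' \emph{IEEE Trans. Inf.
Theory}, vol. 63, 2017.

\bibitem{VTB19} R. Venkataramanan, S. Tatikonda, and A. Barron, ``Sparse
regression codes,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 15, 2019.

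\bibitem{GZ22} D. Gamarnik and I. Zadik, ``Sparse high-dimensional linear
regression. Estimating squared error and a phase transition,'' \emph{Ann.
Statist.}, vol. 50, 2022.

\bibitem{BEHSWZ} A. S. Bandeira, A. El Alaoui, S. B. Hopkins, T. Schramm,
A. S. Wein, and I. Zadik, ``The Franz--Parisi criterion and computational
trade-offs in high dimensional statistics,'' in \emph{Proc. NeurIPS}, 2022.

\bibitem{CMW20} M. Celentano, A. Montanari, and Y. Wu, ``The estimation error of
general first order methods,'' in \emph{Proc. COLT}, 2020.

\bibitem{SoW25} Y. Sohn and A. S. Wein, ``Sharp phase transitions in estimation
with low-degree polynomials,'' in \emph{Proc. ACM STOC}, 2025.

\bibitem{MW25} A. Montanari and A. S. Wein, ``Equivalence of approximate message
passing and low-degree polynomials in rank-one matrix estimation,'' \emph{Probab.
Theory Related Fields}, vol. 191, 2025.

\bibitem{Li26} Z. Li, ``Almost sharp equivalence between approximate message
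passing and low-degree polynomials,'' preprint, 2026. Cited from memory; the
bibliographic details are unverified, and no result from it is used.

\bibitem{LS59} V. P. Leonov and A. N. Shiryaev, ``On a method of calculation of
semi-invariants,'' \emph{Theory Probab. Appl.}, vol. 4, 1959.

\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ.
Press, 1997.

\bibitem{GSV05} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and
minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory},
vol. 51, 2005.

\bibitem{RHV21} C. Rush, K. Hsieh, and R. Venkataramanan, ``Capacity-achieving
spatially coupled sparse superposition codes with AMP decoding,'' \emph{IEEE
Trans. Inf. Theory}, vol. 67, 2021.

\end{thebibliography}

\end{document}
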